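\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\Gv}{G^{\mathrm{vac}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}

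\title{Graded Locality and the Index Pairing\\ for Superconformal Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carpi, Hillier and Longo attached JLO cocycles to the localized endomorphisms of the even part of a superconformal net. Under disjointness assumptions they showed that K-theory separates the cocycles of inequivalent endomorphisms, whereas equivalent differentiably transportable automorphisms have cohomologous cocycles. We give a short proof of this result, in the even and in the odd case. The main analytic step, the differentiability of intertwiners, is reduced to Pythagoras' theorem for two anticommuting pieces of the supercharge. It uses neither the split property nor the tensor structure of the endomorphisms. The odd K-theory class is obtained from one expectation value of the supercharge.
\end{abstract}

\tableofcontents

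\section{Introduction}

The purpose of this article is to simplify the proof that the sectors of a superconformal net can be detected by noncommutative geometry. We include the definitions and the general results that are needed to follow the argument.

In a Ramond representation of a superconformal net, the conformal Hamiltonian has a square root up to an additive constant, the supercharge $Q$ \cite{CKL}. It plays the role of a Dirac operator in the sense of Connes \cite{Co}, and local spectral triples were built from it in \cite{CHKL}. Carpi, Hillier and Longo \cite{CHL} then associated to a family $\Delta$ of localized endomorphisms of the even subnet a global algebra $\fA_\Delta$, with one entire cyclic cocycle $\tau_\rho$ for each $\rho\in\Delta$. Their main result \cite[Thm.~5.3 \& 5.6]{CHL} gives conditions under which the classes $[\tau_\rho]$ distinguish the sectors. Related constructions exist for $N=2$ nets \cite{CHKLX} and for loop groups \cite{CH}, and a K-theoretic approach without supersymmetry is given in \cite{CCHW}. We know of no other proof of the general result.

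Most of the work in that proof goes into two points. The first is that a unitary $u$ intertwining two differentiably transportable automorphisms has bounded commutator with $Q$. In \cite{CHL} one establishes a two-variable cocycle identity, transfers the derivation to the vacuum representation, and shows that differentiable transportability is stable under products and inverses. This makes $\Ad(u)$ differentiably transportable, and the split property is then used to separate $u$ from a distant copy of $u^*$ \cite[Prop.~2.7, 4.3, 4.4, 4.6, 4.7, 4.12, 4.13 \& Lemma 4.11]{CHL}. The second point is the construction of a shift unitary from explicit eigenvectors of $Q$ on every energy level \cite[Constr.~5.5]{CHL}.

We treat the first point as follows. A single application of Haag duality shows that the quotient of the two charge transporters has the form $ub$, with $b$ localized far from $u$. The commutator of $Q$ with $ub$ is then, up to a unitary factor, a sum of two odd operators living in disjoint intervals. These anticommute, so their squared norms add on every vector, and if the sum is bounded then so is each term. For the second point it is enough to see that both signs of $Q$ occur on all high energy levels. They do, because the mean value of $Q$ in a suitable sequence of states stays bounded.

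Several ingredients are taken from \cite{CHL}: lifting operators through a central support, using a finite-rank projection and a shift as K-theory classes, and aiming at a product of two distant unitaries. Cutting $Q$ into local pieces goes back to \cite[Sect.~5]{CHKL}, and the additivity of squared norms is familiar from the theory of anticommuting selfadjoint operators \cite{Va,Pe}. What we contribute is the proofs of Lemma \ref{lem:split}, Proposition \ref{prop:int} and Lemma \ref{lem:signs}, which replace the chain of results just described.

Sections \ref{sec:nets} and \ref{sec:ncg} fix the setting and state the background we quote. Section \ref{sec:triples} deals with intertwiners. The main result is proved in Section \ref{sec:pairing}, as Theorems \ref{th:even} and \ref{th:odd}, and Section \ref{sec:ex} contains a short example. Numbered references to \cite{CHL} are to its arXiv version dated 2 August 2013.

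\section{Superconformal nets}\label{sec:nets}

Let $\I$ be the set of nonempty, non-dense open intervals of $S^1$, and let $I'$ be the interior of the complement of $I$. We identify $S^1\setminus\{-1\}$ with $\R$ and write $\I_\R\subset\I$ for the bounded intervals.

Throughout, $\A$ is a superconformal net \cite{CKL} with grading $\gamma$ and central charge $c>0$. \emph{Graded locality} says that homogeneous elements localized in disjoint intervals anticommute if both are odd, and commute otherwise. The net contains the super-Virasoro net. In particular, for real $f\in C^\infty(S^1)$ supported in $I\in\I_\R$, the smeared supercurrent $\Gv(f)$ is an odd selfadjoint operator affiliated with $\A(I)$.

The even subnet $\B=\A^\gamma$ is a local conformal net. Its local algebras are type III factors with separable predual. In its vacuum representation $\pi_0$ it is additive and satisfies \emph{Haag duality}, $\pi_0(\B(I'))'=\pi_0(\B(I))$, see \cite{FG}.

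\subsection*{Localized endomorphisms}

We regard every $\B(I)$ as a subalgebra of the universal C*-algebra $C^*(\B)$. Representations of $C^*(\B)$ are extended normally to the enveloping von Neumann algebra $W^*(\B)$ without change of notation. The universal cover of the M\"obius group acts on $C^*(\B)$ by automorphisms $\alpha_g$.

An endomorphism of $C^*(\B)$ is \emph{localized in $I$} if it is trivial on $\B(L)$ whenever $\bar L\subset I'$. Let $\Delta^0$ be the set of M\"obius covariant localized endomorphisms. We write $[\rho]=[\sigma]$ if $\pi_0\circ\rho$ and $\pi_0\circ\sigma$ are unitarily equivalent. We need three facts from the DHR theory on the circle, see \cite[Sect.~5.1]{FRS} and \cite[Sect.~8]{GL}. Let $\rho\in\Delta^0$ be localized in $I$.

\begin{itemize}
\item[(E1)] There are canonical unitaries $z(\rho,g)\in C^*(\B)$, the \emph{charge transporters}, with
\[
z(\rho,gh)=z(\rho,g)\,\alpha_g(z(\rho,h)),\qquad
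\rho^g:=\alpha_g\rho\alpha_g^{-1}=\Ad(z(\rho,g)^*)\circ\rho .
\]
The endomorphism $\rho^g\in\Delta^0$ is localized in $gI$. If $K\in\I$ and $g$ is joined to the identity by a path $g_t$ with $g_t\bar I\subset K$, then $z(\rho,g)\in\B(K)$.
\item[(E2)] For $\sigma\in\Delta^0$, one has $[\rho]=[\sigma]$ if and only if $\rho=\Ad(u)\circ\sigma$ for a unitary $u\in C^*(\B)$. If $\sigma$ is also localized in $I$, then $u$ can be taken in $\B(I)$.
\item[(E3)] If $\bar I\subset L\in\I$, then $\rho(\B(L))\subset\B(L)$, with equality if $\rho$ is an automorphism.
\end{itemize}
To see the equality in (E3), note that $\rho^{-1}$ is localized in $I$ too. By additivity and Haag duality, $\pi_0\circ\rho^{-1}$ maps $\B(L)$ into $\pi_0(\B(L))\simeq\B(L)$. This map is a left inverse of $\rho|_{\B(L)}$, and it is injective because $\B(L)$ is a simple C*-algebra. Hence $\rho|_{\B(L)}$ is onto.

\subsection*{The supercharge}

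Fix an irreducible Ramond representation $(\pi_R,\H_R)$ of $\A$. It gives compatible normal representations of the algebras $\A(K)$, $K\in\I_\R$. Its restriction to $\B$ extends to a covariant representation of $C^*(\B)$, also called $\pi_R$. We call $\pi_R$ \emph{graded} if $\gamma$ is implemented by a selfadjoint unitary $\Gamma_R$ commuting with the covariance unitaries.

By \cite[Sect.~4.3]{CKL}, the restriction to $\B$ is a sum of two inequivalent irreducible representations in the graded case, and is irreducible otherwise. Thus
\begin{equation}\label{eq:M}
\M:=\pi_R(C^*(\B))''=
\begin{cases}\{\Gamma_R\}'&\text{if $\pi_R$ is graded,}\\ B(\H_R)&\text{if $\pi_R$ is ungraded.}\end{cases}
\end{equation}

The supercharge is defined through the unitary representation of the Ramond algebra that accompanies $\pi_R$ (cf.\ \cite[Prop.~2.14]{CHL}), so this representation is part of the data of the theorems. It consists of operators $L_n,G_n$, $n\in\Z$, on the finite energy vectors of $\H_R$, where $L_0$ is the conformal Hamiltonian, $L_{-n}$ and $G_{-n}$ are the formal adjoints of $L_n$ and $G_n$, and
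\begin{equation}\label{eq:Ramond}
[L_m,G_n]=\Big(\frac m2-n\Big)G_{m+n},\qquad
[G_m,G_n]_+=2L_{m+n}+\frac c3\Big(m^2-\frac14\Big)\delta_{m+n,0}.
\end{equation}
For real $f\in C^\infty(S^1)$, the closure $G(f)$ of $\sum_n\hat f_nG_n$ is selfadjoint \cite[Sect.~4]{CHKL}. The link with the net is
\begin{equation}\label{eq:link}
\pi_R\big(\rme^{\rmi\Gv(f)}\big)=\rme^{\rmi G(f)},\qquad \supp f\subset I\in\I_\R .
\end{equation}
The \emph{supercharge} is $Q=G_0=G(1)$. It satisfies $Q^2=L_0-c/24$, and it is odd if $\pi_R$ is graded.

\medskip
\noindent\textbf{Standing Assumption.} The operator $\rme^{-tL_0}$ on $\H_R$ is of trace class for all $t>0$.
\medskip

The split property, which is assumed in \cite{CHL} as well, will not be used. We record two elementary properties of the smeared fields.

\begin{itemize}
\item[(G1)] \emph{The domain of $G(f)$ contains $\dom Q$, and $G(f)\xi$ is additive in $f$ for $\xi\in\dom Q$.}

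Indeed, \eqref{eq:Ramond} gives $\|G_n\xi\|^2+\|G_{-n}\xi\|^2=2\|Q\xi\|^2+\frac c3n^2\|\xi\|^2$ on finite energy vectors, and the $\hat f_n$ decrease rapidly.

\item[(G2)] \emph{If $f$ is supported in an interval whose closure is disjoint from $\bar I$, then $aG(f)a^*=G(f)$ for every unitary $a\in\pi_R(\B(I))$.}

If both intervals lie in some $K\in\I_\R$, this follows from \eqref{eq:link} and graded locality. The general case is reduced to this one by a rotation, since $\Ad(\rme^{\rmi tL_0})$ rotates both $G(f)$ and $\pi_R(\B(I))$.
\end{itemize}

\section{Noncommutative geometry}\label{sec:ncg}

Let $Q$ be a selfadjoint operator on a Hilbert space $\H$ such that $\rme^{-tQ^2}$ is of trace class for all $t>0$. In the \emph{even case} we are also given a grading $\Gamma$, with eigenspaces $\H_\pm$, for which $Q$ is odd, and we write $Q_+$ for the part of $Q$ going from $\H_+$ to $\H_-$. In the \emph{odd case} there is no grading and we put $\Gamma=\unit$.

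Let $\dom(\delta)$ consist of those $x\in B(\H)$ which preserve $\dom Q$ and for which $Qx-xQ$ extends to a bounded operator $\delta(x)$. Then
\[
\D:=\dom(\delta)\cap\{\Gamma\}'
\]
is a Banach $*$-algebra for the norm $\|x\|+\|\delta(x)\|$. A \emph{$\theta$-summable spectral triple} $(A,(\pi,\H),Q)$ is given by a unital $*$-homomorphism $\pi:A\to\D$. The \emph{JLO cochain} $\tau$ on $\D$ has the components
\[
\tau_n(x_0,\dots,x_n)=\int_{0\le t_1\le\dots\le t_n\le1}
\tr\big(\Gamma x_0\rme^{-t_1Q^2}\delta(x_1)\rme^{-(t_2-t_1)Q^2}\cdots\delta(x_n)\rme^{-(1-t_n)Q^2}\big)\,d^nt,
\]
where $n$ is even in the even case and odd in the odd case.

A unital locally convex algebra $A$ has entire cyclic cohomology groups, even and odd, which pair with $K_0(A)$ and $K_1(A)$ respectively \cite[IV.7]{Co}. The groups and the pairings are natural under continuous unital homomorphisms. We quote the following theorem, see \cite{JLO,EFJL,GS,Ge,CP}. The odd pairing is normalized so that the last formula holds without a constant.

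\begin{theorem}\label{th:JLO}
\begin{itemize}
\item[$(1)$] $\tau$ is an entire cyclic cocycle on $\D$. Its class does not change if a bounded selfadjoint operator, odd in the even case, is added to $Q$.
\item[$(2)$] In the even case, $\langle[\tau],[p]\rangle=\ind(pQp:p\H_+\to p\H_-)$ for every projection $p\in\D$.
\item[$(3)$] In the odd case, $\langle[\tau],[u]\rangle=\ind(PuP:P\H\to P\H)$ for every unitary $u\in\D$, where $P=\chi_{[0,\infty)}(Q)$.
\end{itemize}
\end{theorem}

If $v\in\D$ is unitary, the pull-back $\Ad(v)^*\tau$ is the JLO cochain of $v^*Qv=Q+v^*\delta(v)$. So part (1) gives
\begin{equation}\label{eq:inner}
[\Ad(v)^*\tau]=[\tau].
\end{equation}

\section{Spectral triples and differentiable intertwiners}\label{sec:triples}

\subsection*{The spectral triples}

We apply Section \ref{sec:ncg} to the supercharge on $\H_R$, in the even case with $\Gamma=\Gamma_R$ if $\pi_R$ is graded, and in the odd case otherwise. By \eqref{eq:M}, we have $\D=\M\cap\dom(\delta)$ in both cases. For $\rho\in\Delta^0$ put $\pi_\rho=\pi_R\circ\rho$. The following notions are those of \cite[Def.~4.1 \& 4.8]{CHL}.

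\begin{definition}
Call $x\in C^*(\B)$ \emph{differentiable} if $\pi_R(x)\in\dom(\delta)$. An endomorphism $\rho\in\Delta^0$ is \emph{differentiably transportable} if all $z(\rho,g)$ are differentiable, and $\Delta^1$ is the set of such endomorphisms. For $\Delta\subset\Delta^0$ containing $\id$, let
\[
\fA_\Delta=\{x\in W^*(\B):\ \pi_\rho(x)\in\dom(\delta)\text{ for all }\rho\in\Delta\},
\]
with the locally convex topology of the norms $\|x\|+\|\delta(\pi_\rho(x))\|$, $\rho\in\Delta$.
\end{definition}

Fix such a set $\Delta$ from now on. By construction, each $\pi_\rho$ with $\rho\in\Delta$ is a continuous unital $*$-homomorphism $\fA_\Delta\to\D$. Hence $(\fA_\Delta,(\pi_\rho,\H_R),Q)$ is a $\theta$-summable spectral triple, even or odd according as $\pi_R$ is graded or not. Its JLO cocycle is the entire cocycle $\tau_\rho=\pi_\rho^*\tau$, and
\begin{equation}\label{eq:nat}
\langle[\tau_\rho],[x]\rangle=\langle[\tau],[\pi_\rho(x)]\rangle
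\end{equation}
for projections, respectively unitaries, $x\in\fA_\Delta$.

\subsection*{The intertwiners}

The differentiable unitaries form a group. The next lemma is the only analytic fact about this group that we need.

\begin{lemma}\label{lem:split}
Let $I,J\in\I_\R$ have disjoint closures, and let $a\in\B(I)$ and $b\in\B(J)$ be unitaries. If $ab$ is differentiable, then so is $a$.
\end{lemma}

\begin{proof}
We omit $\pi_R$ from the notation and put $w=ab=ba$. Choose disjoint $I_1,I_2\in\I_\R$ with $\bar I\subset I_1$ and $\bar J\subset I_2$, and let $I_3,I_4$ be the components of $S^1\setminus(\bar I\cup\bar J)$. Take a smooth partition of unity $f_1,\dots,f_4$ with $\supp f_j\subset I_j$, and set $X_j=G(f_j)$.

By (G1), $Q=X_1+\dots+X_4$ on $\dom Q$. By (G2), $a$ commutes with $X_2,X_3,X_4$ and $b$ commutes with $X_1,X_3,X_4$. So, as selfadjoint operators,
\[
w^*X_1w=a^*X_1a=:\tilde X_1,\qquad w^*X_2w=b^*X_2b=:\tilde X_2,\qquad w^*X_jw=X_j\quad(j=3,4).
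\]
Let $\xi\in\dom Q$. Since $w\xi\in\dom Q$, the vector $\xi$ lies in the domains of $\tilde X_1$ and $\tilde X_2$, and
\[
w^*\delta(w)\xi=(\tilde X_1-X_1)\xi+(\tilde X_2-X_2)\xi .
\]

Let $X\in\{X_1,\tilde X_1\}$ and $Y\in\{X_2,\tilde X_2\}$. By \eqref{eq:link}, the bounded selfadjoint operators $\sin(tX)$ and $\sin(tY)$ are images of odd elements of $\A(I_1)$ and $\A(I_2)$ respectively. They therefore anticommute, so that $\operatorname{Re}\langle\sin(tX)\xi,\sin(tY)\xi\rangle=0$. Dividing by $t^2$ and letting $t\to0$ gives $\operatorname{Re}\langle X\xi,Y\xi\rangle=0$. Consequently
\[
\|(\tilde X_1-X_1)\xi\|^2+\|(\tilde X_2-X_2)\xi\|^2=\|\delta(w)\xi\|^2 ,
\]
and $\tilde X_1-X_1$ is bounded on $\dom Q$.

Finally, $a\xi$ lies in the domain of every $X_j$, so for all $\eta\in\dom Q$ we have
\[
\langle Q\eta,a\xi\rangle=\sum_j\langle\eta,X_ja\xi\rangle=\langle\eta,\,aQ\xi+a(\tilde X_1-X_1)\xi\rangle .
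\]
As $Q$ is selfadjoint, $a\xi\in\dom Q$ and $(Qa-aQ)\xi=a(\tilde X_1-X_1)\xi$. Thus $a\in\dom(\delta)$.
\end{proof}

\begin{proposition}\label{prop:int}
If $\rho,\sigma\in\Delta^1$ are automorphisms with $[\rho]=[\sigma]$, then $\rho=\Ad(u)\circ\sigma$ for a differentiable unitary $u\in C^*(\B)$.
\end{proposition}

\begin{proof}
Take $I=(1,2)$, $J=(3,6)$ and $K=(0,7)$, and let $T_t$ be the one-parameter group of translations. Let $\rho$ be localized in $I_\rho$ and choose $h$ with $h\bar I_\rho\subset I$. Then $\rho_1:=\rho^h$ is localized in $I$. Put
\[
z_\rho:=z(\rho,h)^*z(\rho,T_3h)=\alpha_h\big(z(\rho,h^{-1}T_3h)\big).
\]
The first expression shows that $z_\rho$ is differentiable. The second shows that $z_\rho\in\B(K)$, by (E1) applied to the path $h^{-1}T_th$, $0\le t\le3$. Moreover $\Ad(z_\rho^*)\circ\rho_1=\rho^{T_3h}$ is localized in $(4,5)$, hence trivial on $\B(J')$. Define $\sigma_1=\sigma^k$ and $z_\sigma$ in the same way. Then
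\[
\rho_1(y)=z_\rho yz_\rho^*,\qquad\sigma_1(y)=z_\sigma yz_\sigma^*,\qquad y\in\B(J').
\]

By (E2), $\rho_1=\Ad(a)\circ\sigma_1$ for a unitary $a\in\B(I)$. The unitary $b:=a^*z_\rho z_\sigma^*\in\B(K)$ satisfies
\[
b\,\sigma_1(y)\,b^*=a^*\rho_1(y)\,a=\sigma_1(y),\qquad y\in\B(J').
\]
By (E3), $\sigma_1(\B(J'))=\B(J')$, so $b$ commutes with $\B(J')$. Haag duality gives $\pi_0(b)\in\pi_0(\B(J))$, and since $\pi_0$ is faithful on $\B(K)$ we get $b\in\B(J)$.

Now $ab=z_\rho z_\sigma^*$ is differentiable, so $a$ is differentiable by Lemma \ref{lem:split}. The unitary $u=z(\rho,h)\,a\,z(\sigma,k)^*$ has the required properties.
\end{proof}

\section{Pairing with K-theory}\label{sec:pairing}

Fix $\sigma\in\Delta$ and consider the following disjointness condition.
\begin{itemize}
\item[(D)] $\pi_\rho$ and $\pi_\sigma$ are disjoint for every $\rho\in\Delta$ with $[\rho]\ne[\sigma]$.
\end{itemize}
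Let $s$ be the central support of $\pi_\sigma$, that is, the central projection of $W^*(\B)$ with $\ker\pi_\sigma=(\unit-s)W^*(\B)$. If $[\rho]=[\sigma]$, then $\pi_\rho$ and $\pi_\sigma$ are unitarily equivalent by (E2). So under (D) we have, for $\rho\in\Delta$,
\begin{equation}\label{eq:s}
\pi_\rho(s)=\unit\ \text{ if }[\rho]=[\sigma],\qquad \pi_\rho(s)=0\ \text{ if }[\rho]\ne[\sigma].
\end{equation}
In particular $s\in\fA_\Delta$. The next lemma serves the even and the odd case at once.

\begin{lemma}\label{lem:lift}
Let $\sigma$ be an automorphism. Assume either that $\pi_\rho$ and $\pi_\sigma$ are disjoint for all $\rho\in\Delta\setminus\{\sigma\}$, or that $\Delta\subset\Delta^1$ and \emph{(D)} holds. Then:
\begin{itemize}
\item[$(1)$] $[\tau_\rho]=[\tau_\sigma]$ for every $\rho\in\Delta$ with $[\rho]=[\sigma]$;
\item[$(2)$] there is a $*$-homomorphism $x\mapsto\hat x$ from $\D$ to $\fA_\Delta$, sending $\unit$ to $s$, such that $\pi_\sigma(\hat x)=x$ and $\pi_\rho(\hat x)=0$ for every $\rho\in\Delta$ with $[\rho]\ne[\sigma]$.
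\end{itemize}
\end{lemma}

\begin{proof}
Let $\rho\in\Delta$ with $[\rho]=[\sigma]$. Under the first assumption, $\rho=\sigma$. Under the second, $\rho$ is an automorphism by (E2), and Proposition \ref{prop:int} applies. In both cases
\begin{equation}\label{eq:conj}
\pi_\rho=\Ad(v)\circ\pi_\sigma\quad\text{for some unitary }v\in\D .
\end{equation}
Hence $\tau_\rho=\pi_\sigma^*\Ad(v)^*\tau$, and (1) follows from \eqref{eq:inner}.

Since $\sigma$ is onto, $\pi_\sigma$ maps $sW^*(\B)$ isomorphically onto $\M$. For $x\in\D\subset\M$, let $\hat x$ be the preimage of $x$. Condition (D) holds under either assumption, so \eqref{eq:s} gives $\pi_\rho(\hat x)=0$ if $[\rho]\ne[\sigma]$. If $[\rho]=[\sigma]$, then $\pi_\rho(\hat x)=vxv^*\in\D$ by \eqref{eq:conj}. Therefore $\hat x\in\fA_\Delta$.
\end{proof}

\subsection*{Even case}

\begin{theorem}[{\cite[Thm.~5.3]{CHL}}]\label{th:even}
Let $\pi_R$ be graded, let $\Delta\subset\Delta^0$ contain $\id$, and let $\sigma\in\Delta$. The triples $(\fA_\Delta,(\pi_\rho,\H_R),Q)$, $\rho\in\Delta$, are even $\theta$-summable spectral triples, and the following holds for their JLO cocycles.
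\begin{itemize}
\item[$(1)$] If $\ind Q_+\ne0$ and \emph{(D)} holds, then $[\tau_\rho]\ne[\tau_\sigma]$ whenever $[\rho]\ne[\sigma]$.
\item[$(2)$] If $\sigma$ is an automorphism and $\pi_\rho$ is disjoint from $\pi_\sigma$ for all $\rho\in\Delta\setminus\{\sigma\}$, then $[\tau_\rho]\ne[\tau_\sigma]$ whenever $\rho\ne\sigma$.
\item[$(3)$] If $\sigma$ is an automorphism, $\Delta\subset\Delta^1$ and \emph{(D)} holds, then $[\tau_\rho]=[\tau_\sigma]$ if and only if $[\rho]=[\sigma]$.
\end{itemize}
In each case one class in $K_0(\fA_\Delta)$ separates $\tau_\sigma$ from all $\tau_\rho$ with $[\rho]\ne[\sigma]$.
\end{theorem}

\begin{proof}
The spectral triples were obtained in Section \ref{sec:triples}. In case (1), equations \eqref{eq:nat}, \eqref{eq:s} and Theorem \ref{th:JLO}(2) show that $[s]$ pairs to $\ind Q_+$ with $\tau_\sigma$, and to $0$ with $\tau_\rho$ for $[\rho]\ne[\sigma]$.

In cases (2) and (3), choose an even unit vector $\xi\in\dom Q$ and let $p$ be the projection onto $\C\xi$. Then $p\in\D$, and the operator in Theorem \ref{th:JLO}(2) is the map $\C\xi\to\{0\}$, which has index $1$. By Lemma \ref{lem:lift}(2) and \eqref{eq:nat}, the projection $\hat p\in\fA_\Delta$ pairs to $1$ with $\tau_\sigma$, and to $0$ with $\tau_\rho$ for $[\rho]\ne[\sigma]$. In case (2) this covers all $\rho\ne\sigma$. The remaining implication in (3) is Lemma \ref{lem:lift}(1).
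\end{proof}

\subsection*{Odd case}

Here $\D=\dom(\delta)$, and we need a unitary of nonzero index in this algebra.

\begin{lemma}\label{lem:signs}
There are $\lambda\in\R$ and $N\ge1$ such that both $\sqrt{\lambda^2+n}$ and $-\sqrt{\lambda^2+n}$ are eigenvalues of $Q$ for every integer $n\ge N$.
\end{lemma}

\begin{proof}
The lowest eigenspace of $L_0$ is finite-dimensional and invariant under $Q$, so it contains a unit vector $\xi$ with $Q\xi=\lambda\xi$. Let $n\ge1$ and $\eta_n=G_{-n}\xi$. Since $G_n\xi=0$, the relations \eqref{eq:Ramond} give
\[
Q^2\eta_n=(\lambda^2+n)\eta_n,\qquad\|\eta_n\|^2=2\lambda^2+\frac c3n^2 .
\]
They also give $Q\eta_n=2L_{-n}\xi-\lambda\eta_n$ and $[G_n,L_{-n}]=\frac{3n}2Q$. Hence
\begin{equation}\label{eq:mean}
\frac{\langle\eta_n,Q\eta_n\rangle}{\|\eta_n\|^2}=\frac{3n\lambda}{2\lambda^2+cn^2/3}-\lambda ,
\end{equation}
which stays bounded as $n\to\infty$. If only one of $\pm\sqrt{\lambda^2+n}$ is an eigenvalue of $Q$, then $\eta_n$ is an eigenvector and the left-hand side has modulus $\sqrt{\lambda^2+n}$. This is impossible for large $n$.
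\end{proof}

\begin{theorem}[{\cite[Thm.~5.6]{CHL}}]\label{th:odd}
Let $\pi_R$ be ungraded, let $\Delta\subset\Delta^0$ contain $\id$, and let $\sigma\in\Delta$ be an automorphism. The triples $(\fA_\Delta,(\pi_\rho,\H_R),Q)$, $\rho\in\Delta$, are odd $\theta$-summable spectral triples, and the following holds for their JLO cocycles.
\begin{itemize}
\item[$(1)$] If $\pi_\rho$ is disjoint from $\pi_\sigma$ for all $\rho\in\Delta\setminus\{\sigma\}$, then $[\tau_\rho]\ne[\tau_\sigma]$ whenever $\rho\ne\sigma$.
\item[$(2)$] If $\Delta\subset\Delta^1$ and \emph{(D)} holds, then $[\tau_\rho]=[\tau_\sigma]$ if and only if $[\rho]=[\sigma]$.
\end{itemize}
In each case one class in $K_1(\fA_\Delta)$ separates $\tau_\sigma$ from all $\tau_\rho$ with $[\rho]\ne[\sigma]$.
\end{theorem}

\begin{proof}
Again the spectral triples were obtained in Section \ref{sec:triples}. By Lemma \ref{lem:signs} there are orthonormal vectors $e_k$, $k\in\Z$, with $Qe_k=\mu_ke_k$, where
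\[
\mu_k=\sqrt{\lambda^2+N+k}\quad(k\ge0),\qquad\mu_k=-\sqrt{\lambda^2+N-k}\quad(k<0).
\]
Let $S$ be the unitary with $Se_k=e_{k-1}$ which is the identity on the orthogonal complement of these vectors. The differences $\mu_k-\mu_{k-1}$ are bounded, so $S\in\D$. With $P=\chi_{[0,\infty)}(Q)$, the operator $PSP$ on $P\H_R$ is the direct sum of a backward unilateral shift and an identity. Its index is $1$.

By Lemma \ref{lem:lift}(2), $\hat S+\unit-s$ is a unitary in $\fA_\Delta$. It is mapped to $S$ by $\pi_\sigma$, and to $\unit$ by $\pi_\rho$ for $[\rho]\ne[\sigma]$. By \eqref{eq:nat} and Theorem \ref{th:JLO}(3), it pairs to $1$ with $\tau_\sigma$ and to $0$ with these $\tau_\rho$. In case (1) this covers all $\rho\ne\sigma$. The remaining implication in (2) is Lemma \ref{lem:lift}(1).
\end{proof}

\section{An example from the super-Virasoro algebra}\label{sec:ex}

The restriction to large $n$ in Lemma \ref{lem:signs} is needed. Consider the unitary lowest weight module of the Ramond algebra with $c=7/10$ and lowest energy $3/80$ \cite{GKO}, generated by a unit vector $\xi$ with $Q\xi=\lambda\xi$, $\lambda=1/\sqrt{120}$. For $n=1$ the mean value \eqref{eq:mean} equals $11\lambda=\sqrt{\lambda^2+1}$. So $G_{-1}\xi$ is an eigenvector of $Q$, and $L_{-1}\xi=6\lambda G_{-1}\xi$. The first excited level is therefore one-dimensional, and $-\sqrt{\lambda^2+1}$ is not an eigenvalue.

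In this module the vector $\xi_{-1}$ of \cite[Constr.~5.5]{CHL} vanishes. The theorem is not affected, because a shift may skip finitely many levels, as it does in the proof of Theorem \ref{th:odd}.

\end{document}
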